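\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\oREG}{\overline{REG}}
\newcommand{\uREG}{\underline{REG}}

\title{An Elementary Proof of the Adaptive Minimax Rates\\ over Sparse $\ell_q$-Hulls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In regression with random design, Wang, Paterlini, Gao and Yang showed that one estimator can compete, at the optimal rate, with the best linear combination of $M$ given functions under every $\ell_q$-constraint, $0\le q\le1$. We give a short, self-contained proof of their upper and lower bounds. It uses no metric entropy, packing set or concentration inequality. The upper bound rests on three second-moment computations: a known leave-one-out identity, a mixing rule whose weights are updated by a quadratic polynomial, and an independent rounding of the coefficients. One prior gives the lower bound in all regimes.

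A single explicit estimator replaces the four original strategies. It has leading constant one, needs only a variance bound on the errors, and has constants free of $q$. The argument also repairs two steps of the original proof that involve sup-norm constraints.
\end{abstract}

\noindent\textit{Keywords:} minimax risk, adaptive estimation, sparse $\ell_q$-constraint, aggregation, model mixing.

\section{Introduction}

Given a dictionary of $M$ estimates of a regression function, an aggregation method tries to predict almost as well as their best combination within a prescribed class. The additional risk, called the risk regret, depends on the class. Its optimal order for the dictionary itself, its convex hull and its linear span was found in \cite{Nem,Tsy,Yang04}. Since the most useful class is not known in advance, one wants a method that is optimal for many classes at once.

Wang, Paterlini, Gao and Yang \cite{WPGY} treated all $\ell_q$-hulls, $0\le q\le1$, of all radii, together with their intersections with $\ell_0$-hulls. Their main result, Theorem 2 of \cite{WPGY}, is that under random design a single estimator has risk regret of order
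\[
1\wedge\frac{m_*\log(eM/m_*)}{n}
\]
for each of these classes, where $m_*$ is an effective model size. Their Theorem 3 shows that this order is optimal. (All numbering refers to the arXiv version.)

That proof draws on several substantial theories. Subset models are fitted by the T-estimators of Birg\'e \cite{Birge} or the PAC-Bayesian estimators of Audibert and Catoni \cite{AC}. The fits are mixed by the algorithm of Catoni \cite{Cat04} or of Yang \cite{Yang01}, depending on the error distribution. The lower bound treats several regimes separately, using global and local entropy \cite{YB}, entropy numbers of $\ell_q$-balls \cite{Kuhn} and sparse packings \cite{RWY}.

Other work covers parts of the problem. Under fixed design, Rigollet and Tsybakov \cite{RT} (for $q=1$) and Dai, Rigollet, Xia and Zhang \cite{DRXZ} (for $q\le1$, with constants free of $q$) derive such rates from a sparsity oracle inequality by Maurey's argument. Under random design, Mourtada, Va\v{s}kevi\v{c}ius and Zhivotovskiy \cite{MVZ} observed that the leave-one-out bound of Forster and Warmuth \cite{FW} for one linear model needs only a conditional second moment. For mixing, the recent result of \cite{HRW} assumes a bounded loss. Moulin, Esposito and van der Hoeven \cite{MEH} need only a second moment. Their squared-loss bound for $K$ candidates has order $\log(Kn)/n$, whereas the present problem calls for unequal prior weights and no $\log n$ term.

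The shortest proof that we can assemble from this literature would use \cite{FW} for the fits, \cite{Cat04} and \cite{Yang01} for the mixing, \cite{DRXZ} for the approximation, and packings for the lower bound. We keep the first ingredient, whose proof takes a few lines, and the plan of mixing subset models from \cite{Yang04,WPGY}. The rest is simplified as follows.

\begin{enumerate}
\item Both mixing theorems are replaced by one rule, whose analysis is the computation of a mean and a second moment. No likelihood, exponential moment or variance estimate appears.
\item Each coefficient is rounded independently. One inequality then controls both the expected support size and the approximation error. There is no need to sample from a tail of small coefficients or to extract an exactly sparse approximant.
\item One prior, analyzed one block of coordinates at a time, gives all the lower bounds. Only its radius changes with the norm constraint on the regression function.
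\end{enumerate}

These devices have precedents, which are credited where they are introduced. No result of the papers above is assumed in the proofs of our theorems.

Section \ref{prelim} sets up the notation and states the tools. Section \ref{agg} gives the estimator and the minimax rates. Section \ref{disc} discusses the relation to the estimators of \cite{WPGY}. Section \ref{oracle} contains the oracle inequality, and Section \ref{proofs} the remaining proofs.

\section{Preliminaries}\label{prelim}

\subsection{Notation and definition}

We observe $n\ge2$ i.i.d.\ copies $(X_i,Y_i)$ of $(X,Y)$, where $Y=f_0(X)+\varepsilon$. The error $\varepsilon$ is independent of $X$, with mean zero and variance $\sigma^2>0$. The law $P_X$ of $X$ is arbitrary and unknown. We write $\|\cdot\|$ for the norm of $L_2(P_X)$ and $R(\hat f;f_0;n)=E\|\hat f-f_0\|^2$.

The dictionary is $f_1,\dots,f_M$, and $f_\theta=\sum_j\theta_jf_j$. Let $\|\theta\|_0$ be the number of nonzero coordinates of $\theta$, and let $\|\theta\|_q=(\sum_j|\theta_j|^q)^{1/q}$. For $0<q\le1$, $t>0$ and an integer $1\le k\le M$, put
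\[
\F_q(t)=\{f_\theta:\|\theta\|_q\le t\},\qquad \F_0(k)=\{f_\theta:\|\theta\|_0\le k\}.
\]
The class $\F$ is $\F_q(t)$ (case 1), $\F_0(k)$ (case 2), or $\F_q(t)\cap\F_0(k)$ (case 3). In cases 1 and 3 we assume $\|f_j\|\le1$ for all $j$, as in \cite{WPGY}. Set $d^2(f_0;\F)=\inf_{f\in\F}\|f-f_0\|^2$. The upper bounds need one more condition.

\medskip\noindent
{\scshape Assumption A}: Constants $L,\bar\sigma>0$ are known such that $\|f_0\|_\infty\le L$ and $\sigma\le\bar\sigma$.

\medskip\noindent
With $V=\bar\sigma^2+4L^2$, it gives
\begin{equation}\label{V}
E[(Y-z)^2\mid X]\le V\qquad\text{for all }|z|\le L.
\end{equation}
Each of the four sets of conditions in Theorem 2 of \cite{WPGY} implies Assumption A. All include the bound on $f_0$. In addition, either $\sigma$ is known, or an upper bound on $\sigma$ is known, or $Ee^{\alpha|\varepsilon|}\le U_\alpha$ with known constants. In the last case take $\bar\sigma^2=2U_\alpha/\alpha^2$.

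\subsection{A starting estimator}\label{start}

Fix $J\subset\{1,\dots,M\}$ and a sample of size $N-1$. To predict at $x$, set $X_N=x$. Let $H$ be the orthogonal projection of $\mathbb R^N$ onto the span of the vectors $(f_j(X_i))_{i\le N}$, $j\in J$. Define
\[
\tilde g_J(x)=(1-H_{NN})\sum_{i<N}H_{Ni}Y_i,
\]
and let $g_J$ be $\tilde g_J$ clipped to $[-L,L]$. In particular $g_\emptyset=0$. The estimator and its analysis are due to Forster and Warmuth \cite{FW}; see \cite{MVZ} for unbounded responses.

\begin{proposition}\label{pFW}
Under Assumption A, for every $\theta$ supported in $J$,
\[
E\|g_J-f_0\|^2\le\|f_\theta-f_0\|^2+\frac{4V|J|}{N}.
\]
\end{proposition}

\subsection{An aggregation algorithm for adaptation}\label{mix}

Let $(g_J)$ be a finite family of fixed functions with values in $[-L,L]$. Let $\pi_J>0$ satisfy $\sum_J\pi_J\le1$, and put $\phi(u)=1+u+u^2/2>0$. Given a sample of size $N$, start from $W_{J,0}=\pi_J$ and compute, for $i=1,\dots,N$,
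\begin{align*}
\bar g_i&=\frac{\sum_JW_{J,i-1}\,g_J}{\sum_JW_{J,i-1}},&
D_{J,i}&=g_J(X_i)-\bar g_i(X_i),\\
u_{J,i}&=\frac{D_{J,i}}{2V}\Bigl(Y_i-\bar g_i(X_i)-\frac{D_{J,i}}4\Bigr),&
W_{J,i}&=W_{J,i-1}\,\phi(u_{J,i}).
\end{align*}
The output is $\bar g=N^{-1}\sum_{i=1}^N\bar g_i$.

\begin{proposition}\label{pmix}
Under Assumption A, for every $J$,
\[
E\|\bar g-f_0\|^2\le\|g_J-f_0\|^2+\frac{4V}{N}\log\frac1{\pi_J}.
\]
\end{proposition}

\begin{remark}
Averaging over $i$ is the progressive mixture device of \cite{Cat04,Yang01}. The polynomial $\phi$ is the one used for heavy tails in \cite{AC,Cat12}. Second-order multiplicative updates appear in \cite{CMS,Win}. The use of the curvature of the loss to absorb variance terms, here through the shift $D_{J,i}/4$, is found in \cite{LR,Win,HZC}. We have not found this combination of them, or Proposition \ref{pmix}, in the literature.
\end{remark}

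\subsection{Sparse approximation of $\ell_q$-hulls}

The next statement takes the place of Theorem 1 of \cite{WPGY}. It is a form of Maurey's method \cite{Pisier}, with the independent rounding used for matrix sparsification in \cite{AHK}. The symbol $\mathbb E$ denotes expectation over the rounding.

\begin{proposition}\label{pround}
Suppose $\|f_j\|\le1$ for all $j$, and $\|\theta\|_q\le t$ with $0<q\le1$. For every $m>0$ there is a random vector $\xi$ such that
\[
\mathbb E\|\xi\|_0\le m,\qquad
\mathbb E\|f_\xi-f_0\|^2\le\|f_\theta-f_0\|^2+t^2m^{1-2/q}.
\]
\end{proposition}

\subsection{The effective model size}

For $0<m\le M$ let $S(m)=\log(eM/m)$ and $\psi(m)=mS(m)$, and let $\psi(0)=0$. The function $S$ is decreasing and at least $1$. The function $\psi$ is increasing and concave on $[0,M]$. The two errors to be balanced are
\[
A(m)=t^2m^{1-2/q},\qquad B(m)=\frac{\sigma^2\psi(m)}n.
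\]
Following \cite{WPGY}, define
\[
\nu=(nt^2/\sigma^2)^{q/2},\qquad m^*=\lceil\nu\rceil\wedge M,\qquad
m_*=\bigl\lceil m^*S(m^*)^{-q/2}\bigr\rceil\le m^*.
\]
The effective size $\mu$ of $\F$ is $m_*$, $k$ and $m_*\wedge k$ in cases 1, 2 and 3. In case 2 we put $t=A(m)=\infty$. The rates are
\[
REG=\sigma^2\wedge B(\mu),\qquad \oREG=t^2\wedge B(\mu),\qquad
\uREG=\sigma^2\wedge t^2\wedge B(\mu).
\]

\begin{remark}
These are exactly the rates of \cite{WPGY}. In $REG$ and $\uREG$, that paper replaces $k$ by $n$ when $k\ge n$, and $m_*$ by $n$ when $m^*\ge n$. This leaves $\sigma^2\wedge B(\mu)$ unchanged, because $\psi(m)\ge m$ and $\psi(m_*)\ge m_*S(m^*)\ge m^*$.
\end{remark}

\begin{proposition}\label{psize}
(i) If $m^*<M$, then $A(m_*)\le B(m_*)$.

(ii) In all three cases, $m=1\vee(\mu-2)$ satisfies $A(m)\wedge B(m)\ge\oREG/6$.
\end{proposition}

\section{$\ell_q$-aggregation of estimates}\label{agg}

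\subsection{The strategy}

\begin{description}
\item[Step I.] From the first $\lfloor n/2\rfloor$ observations, compute the estimator $g_J$ of Section \ref{start} for every $J\subset\{1,\dots,M\}$.
\item[Step II.] With the other $\lceil n/2\rceil$ observations, mix the $g_J$ as in Section \ref{mix}, using $\pi_J=\frac12e^{-2\psi(|J|)}$. Call the result $\hat f$.
\end{description}
Since $\binom Mm\le e^{\psi(m)}$ and $\psi(m)\ge m$, we have $\sum_J\pi_J\le\frac12\sum_{m\ge0}e^{-m}<1$. Priors of this type are standard \cite{RT}. The estimator does not depend on $q$, $t$, $k$ or $P_X$.

\subsection{Minimax rates for $\ell_q$-aggregation of estimates}

\begin{theorem}\label{upper}
Under Assumption A, simultaneously for all classes $\F$ in cases 1, 2 and 3,
\[
R(\hat f;f_0;n)\le\Bigl[d^2(f_0;\F)+\frac{33V}{\sigma^2}\,REG\Bigr]
\wedge\Bigl[\|f_0\|^2+\frac{8V}n\Bigr].
\]
\end{theorem}

\begin{remark}
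The first bracket implies the aggregation bounds in both parts of Theorem 2 of \cite{WPGY}, whose constants also depend on $L$, $\sigma$ and the known noise parameters. Part (i) there allows a factor $C_0$ in front of $d^2(f_0;\F)$. Part (ii) has $C_0=1$ under an exponential moment condition, but it restricts $\F$ to functions bounded by $L$ and adds a term logarithmic in the radius.
\end{remark}

\begin{remark}
The second bracket gives the bound $C_0(\|f_0\|^2\vee C_2\sigma^2/n)$ of \cite{WPGY}, with $C_0=2$. For this bound, leading constant one must be read as referring to the sum, which is what the proof in \cite{WPGY} gives. Indeed, if $f_0$ is orthogonal to the dictionary, every nonzero estimator in its span has risk greater than $\|f_0\|^2$.
\end{remark}

The next theorem contains Theorem 3 of \cite{WPGY}. Since $f_0\in\F$ throughout, $d^2(f_0;\F)=0$ and the risk equals the risk regret. Put $c_0=1/648$ and $c_L=c_0(1\wedge L^2/\sigma^2)$.

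\begin{theorem}\label{lower}
Suppose that $\varepsilon$ is normal and the dictionary is orthonormal. Let $\check f$ be any estimator, and let $\F$ be as in case 1, 2 or 3.
\begin{itemize}
\item[(i)] Some $f_0\in\F$ has $R(\check f;f_0;n)\ge c_0\oREG$.
\item[(ii)] Some $f_0\in\F$ with $\|f_0\|\le L$ has $R(\check f;f_0;n)\ge c_L\uREG$.
\item[(iii)] Some $f_0\in\F$ with $\|f_0\|_\infty\le L$ has $R(\check f;f_0;n)\ge c\,\uREG$ in each of these situations:
\begin{itemize}
\item[1)] all members of $\F$ are bounded by $L$, with $c=c_0$;
\item[2)] $\F=\F_0(k)$, $\max_j\|f_j\|_\infty\le L$ and $k\psi(k)/n\le K$, with $c=c_0(1\wedge(K\sigma^2)^{-1})$;
\item[3)] $P_X$ is uniform on $[0,1]$ and the dictionary is \eqref{dict} below, which depends only on $M$ and $\mu$, with $c=c_L$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}
The proof in \cite{WPGY} takes $\sigma=1$. The dependence on $L/\sigma$ is necessary, since the zero estimator has risk at most $L^2$. Situation 3) is stated there for case 2 under the condition $M/S(k)=O(n)$, although the histogram construction given for it uses $MS(k)=O(n)$. Neither condition is needed here.
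\end{remark}

\section{Discussion}\label{disc}

We have read Theorem 2 of \cite{WPGY} as the assertion that one estimator attains all of its bounds, and we have chosen a simpler estimator. Our deduction of the rates also applies to the T-strategies of \cite{WPGY}, since they satisfy \eqref{soi} below up to a constant factor, by Theorem 12 there. For part (ii), however, some change of estimator is necessary.

The AC-strategies of part (ii) mix functions $f_\theta$ with $\|\theta\|_0\le n$ and $\|f_\theta\|_\infty\le L$, and sparse approximation need not preserve a sup-norm bound. For an example, take normal errors, $L=\sigma=q=t=1$, $M=n+1$ and $\kappa=8M^2$. Let $I_1,\dots,I_M$ be disjoint sets of probability $p=1/(4\kappa^2)$, indexed cyclically, and put
\[
f_j=\tfrac12+\kappa(\mathbf 1_{I_j}-\mathbf 1_{I_{j+1}}),\qquad
f_0=\frac1M\sum_jf_j\equiv\tfrac12.
\]
Then $\|f_j\|^2=3/4$, and $f_0$ is a member of $\F_1(1)$ bounded by $L$. So the bound in part (ii) tends to zero. On the other hand, $f_\theta$ equals $s=\frac12\sum_j\theta_j$ outside $\bigcup_jI_j$, and $s+\kappa(\theta_j-\theta_{j-1})$ on $I_j$. Thus $\|f_\theta\|_\infty\le1$ forces $|\theta_j-\theta_{j-1}|\le2/\kappa$. If a coordinate of $\theta$ vanishes, then $|s|\le M^2/\kappa=1/8$. Every mixture of such functions has loss at least $(3/8)^2(1-Mp)\ge1/8$. Theorem \ref{upper} shows that the bound of part (ii) is nevertheless attainable.

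Our estimator need not lie in the span of the dictionary. The same is true of the clipped T-estimators in \cite{WPGY}, and part (i) there cannot hold otherwise. The following example uses an idea of Shamir \cite{Shamir}. Let $X\in\{0,1\}$, $f_0\equiv L$, and let $f_1=f_2$ equal $\delta\in(0,1/2)$ at $0$ and $1$ at $1$. When $P_X\{1\}=0$, the bound for $\F_0(1)$ forces an estimator to exceed $L/2$ at $0$ with probability at least $1/2$, for $n$ large independently of $\delta$. If it lies in the span, it then exceeds $L/(2\delta)$ at $1$. When $P_X\{1\}=1/n$, the sample misses the point $1$ with probability at least $1/4$, so the risk is unbounded as $\delta\to0$.

We do not address whether the restricted bounds of part (ii) can be attained within the span. The separate fixed design results of \cite{WPGY} are also outside the scope of this paper.

\section{A general oracle inequality for random design}\label{oracle}

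\begin{theorem}\label{toracle}
Under Assumption A, for every $\theta\in\mathbb R^M$,
\begin{equation}\label{soi}
R(\hat f;f_0;n)\le\|f_\theta-f_0\|^2+\frac{8V}n\bigl(1+3\psi(\|\theta\|_0)\bigr).
\end{equation}
\end{theorem}

\begin{proof}
Let $J$ be the support of $\theta$. Apply Proposition \ref{pmix} conditionally on the first part of the sample, and then Proposition \ref{pFW}. In both, $N\ge n/2$. Hence
\[
R(\hat f;f_0;n)\le\|f_\theta-f_0\|^2+\frac{8V}n\bigl(|J|+2\psi(|J|)+\log2\bigr),
\]
and $|J|\le\psi(|J|)$.
\end{proof}

\section{Proofs}\label{proofs}

\begin{proof}[Proof of Proposition \ref{pFW}]
Let $(X_N,Y_N)$ be a new independent observation. Put $\mathbf Y=(Y_i)_{i\le N}$, $h_i=H_{ii}\in[0,1]$ and $\hat Y_i=(1-h_i)\sum_{l\ne i}H_{il}Y_l$. Then $\hat Y_N=\tilde g_J(X_N)$. By exchangeability, $E(Y_i-\hat Y_i)^2=\sigma^2+E\|\tilde g_J-f_0\|^2$ for every $i$. The identity
\[
Y_i-\hat Y_i=(1-h_i)(\mathbf Y-H\mathbf Y)_i+h_i(2-h_i)Y_i
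\]
and convexity of the square give
\[
\sum_i(Y_i-\hat Y_i)^2\le\|\mathbf Y-H\mathbf Y\|_2^2+4\sum_ih_iY_i^2
\le\sum_i(Y_i-f_\theta(X_i))^2+4\sum_ih_iY_i^2.
\]
The $h_i$ depend only on the design, and $\sum_ih_i=\operatorname{rank}H\le|J|$. By \eqref{V}, the right side has expectation at most $N(\sigma^2+\|f_\theta-f_0\|^2)+4V|J|$. This proves the bound for $\tilde g_J$, and clipping can only decrease the distance to $f_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pmix}]
Since $\phi(u)\phi(-u)=1+u^4/4\ge1$, we have $\log\phi(u)\ge-\log\phi(-u)\ge u-u^2/2$ for all real $u$.

Let $E_i$ denote expectation given $X_i$ and the first $i-1$ observations. Write $u=u_{J,i}$, $D=D_{J,i}$ and $\Delta=f_0(X_i)-\bar g_i(X_i)$. The number $\bar g_i(X_i)+D/4$ lies in $[-L,L]$, so by \eqref{V}
\[
E_iu=\frac{\Delta D}{2V}-\frac{D^2}{8V},\qquad \frac12E_iu^2\le\frac{D^2}{8V}.
\]
Adding and subtracting, we get
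\begin{equation}\label{two}
E_i\phi(u)\le1+\frac{\Delta D}{2V},\qquad
E_i\log\phi(u)\ge\frac{\Delta^2-(\Delta-D)^2}{4V}.
\end{equation}
By the definition of $\bar g_i$, $\sum_JW_{J,i-1}D_{J,i}=0$. The first inequality in \eqref{two} therefore gives $E_i\sum_JW_{J,i}\le\sum_JW_{J,i-1}$, and so $EW_{J,N}\le1$ for each $J$. By Jensen's inequality and the second inequality in \eqref{two},
\[
0\ge E\log W_{J,N}\ge\log\pi_J+\frac1{4V}\sum_{i=1}^N
\bigl(E\|\bar g_i-f_0\|^2-\|g_J-f_0\|^2\bigr).
\]
Finally, $\|\bar g-f_0\|^2\le N^{-1}\sum_i\|\bar g_i-f_0\|^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pround}]
Put $\lambda=tm^{-1/q}$ and $p_j=1\wedge(|\theta_j|/\lambda)$. Since $q\le1$,
\[
\sum_jp_j\le\sum_j(|\theta_j|/\lambda)^q\le m.
\]
Independently for each $j$, let $\xi_j=\theta_j/p_j$ with probability $p_j$, and $\xi_j=0$ otherwise. Then $\mathbb E\xi=\theta$ and $\mathbb E\|\xi\|_0=\sum_jp_j\le m$. Either $p_j=1$ and $\xi_j$ is constant, or $|\xi_j|\in\{0,\lambda\}$. In both cases $\operatorname{Var}\xi_j\le\lambda^2p_j$. By independence,
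\[
\mathbb E\|f_\xi-f_0\|^2-\|f_\theta-f_0\|^2
=\sum_j\|f_j\|^2\operatorname{Var}\xi_j\le\lambda^2m=t^2m^{1-2/q}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{psize}]
In cases 1 and 3, write $S=S(m^*)$ and note that $A(m)=(\sigma^2m/n)(\nu/m)^{2/q}$.

(i) Here $\nu\le m^*\le m_*S^{q/2}$, so $(\nu/m_*)^{2/q}\le S\le S(m_*)$.

(ii) Since $\mu/3\le m\le\mu$, we have $B(m)\ge B(\mu)/3$. In case 2, or if $m=1$, we have $A(m)=t^2$ and are done. Otherwise $1<m\le m_*-2$. The definitions give
\[
m_*-2\le\nu S^{-q/2},\qquad S(m_*)=S+\log(m^*/m_*)\le S+\tfrac12\log S\le2S.
\]
As $A$ is decreasing, $A(m)\ge A(m_*-2)\ge\sigma^2(m_*-2)S/n\ge B(m_*)/6\ge B(\mu)/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Write $R=R(\hat f;f_0;n)$ and $v=V/\sigma^2\ge1$. Taking $\theta=0$ in \eqref{soi} gives the second bracket. Also $R\le4L^2\le v\sigma^2$. It remains to show that $R\le d^2(f_0;\F)+33vB(\mu)$.

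In case 2 this follows at once from \eqref{soi}, as $\psi(k)\ge1$. The same holds in case 1 if $m^*=M$, because then $\mu=M$. In case 1 with $m^*<M$, let $\|\theta\|_q\le t$ and take $\xi$ from Proposition \ref{pround} with $m=m_*$. Apply \eqref{soi} to $\xi$ and average. Since $\psi$ is concave and increasing, $\mathbb E\psi(\|\xi\|_0)\le\psi(m_*)$. With Proposition \ref{psize}(i), this gives
\[
R\le\|f_\theta-f_0\|^2+A(m_*)+32vB(m_*)\le\|f_\theta-f_0\|^2+33vB(m_*).
\]
Now take the infimum over $\theta$. In case 3, $\F$ is contained in both of the other classes, so we may use whichever bound has the smaller effective size.
\end{proof}

For the lower bounds we use the independent blocks prior from the theory of sparse normal means; see \cite{MJ} and the references there. Partition $\{1,\dots,M\}$ into $m$ blocks $T_1,\dots,T_m$, each of size at least $\lfloor M/m\rfloor$. Let $\Theta(m,r)$ be the set of vectors with exactly one nonzero coordinate in each block, equal to $\pm r/\sqrt m$. We apply the usual argument for Fano's inequality within a single block.

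\begin{proposition}\label{pblock}
Suppose that $\varepsilon$ is normal, the dictionary is orthonormal, and $0<r^2\le B(m)/9$. Then every estimator $\check f$ satisfies
\[
\max_{\theta\in\Theta(m,r)}R(\check f;f_\theta;n)\ge r^2/12.
\]
\end{proposition}

\begin{proof}
We may assume that $\check f\in L_2(P_X)$. Put $\check\theta_j=\langle\check f,f_j\rangle$ and $a=r/\sqrt m$. Let $P$ be the joint law of $\theta$, uniform on $\Theta(m,r)$, and of data generated from $f_\theta$.

Fix a block $T$. The restriction $\theta_T$ is uniform on $N=2|T|\ge2\vee(M/m)$ points, at mutual distances at least $\sqrt2a$. Note that $S(m)\le1+\log N\le3\log N$. Define $Q$ like $P$, except that the data are generated with the coefficients in $T$ set to zero. The two regression functions differ by some $\pm af_j$, so the Kullback--Leibler divergence satisfies
\[
KL(P,Q)=\frac{na^2}{2\sigma^2}\le\frac{S(m)}{18}\le\frac{\log N}6.
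\]
Let $G$ be the event $\|\check\theta_T-\theta_T\|_2^2<a^2/2$. Given $\check\theta$, at most one value of $\theta_T$ satisfies this inequality. Under $Q$, $\check\theta$ is independent of $\theta_T$, so $Q(G)\le1/N$. Jensen's inequality applied to $E_P\log(e^Z\,dQ/dP)$ gives $E_PZ\le KL(P,Q)+\log E_Qe^Z$. With $Z=\mathbf 1_G\log N$, we obtain
\[
P(G)\log N\le\tfrac16\log N+\log(2-1/N)\le\tfrac56\log N,
\]
because $2-1/N\le N^{2/3}$ for every integer $N\ge2$. Hence $E_P\|\check\theta_T-\theta_T\|_2^2\ge a^2/12$. Summing over the blocks and using Bessel's inequality gives $E_P\|\check f-f_\theta\|^2\ge ma^2/12=r^2/12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Take $m=1\vee(\mu-2)$ and any $r>0$ with $r^2\le\oREG/54$. By Proposition \ref{psize}(ii), $r^2\le(A(m)\wedge B(m))/9$. Every $\theta\in\Theta(m,r)$ has $\|\theta\|_0=m\le\mu$ and $\|f_\theta\|=r$. In cases 1 and 3, it also has $\|\theta\|_q^2=r^2m^{2/q-1}\le t^2$. Thus $f_\theta\in\F$, and by Proposition \ref{pblock} one of these functions has risk at least $r^2/12$. It remains to choose $r$.

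For (i) and for situation 1) of (iii), take $r^2=\oREG/54$.

For (ii), take $r^2=(\oREG\wedge L^2)/54$, and use $\oREG\wedge L^2\ge(1\wedge L^2/\sigma^2)\uREG$.

For situation 2), take $r^2=(B(k)\wedge k^{-1})/54$. Then $\|f_\theta\|_\infty\le Lr\sqrt m\le L$, and the hypothesis says that $k^{-1}\ge B(k)/(K\sigma^2)$.

For situation 3), give each block its own interval and place Rademacher functions on it:
\begin{equation}\label{dict}
f_j(x)=\sqrt m\,(-1)^{\lfloor2^jmx\rfloor}\,\mathbf 1\{l-1\le mx<l\},\qquad j\in T_l.
\end{equation}
These functions are orthonormal. Each $\theta\in\Theta(m,r)$ uses exactly one of them on each interval, so $\|f_\theta\|_\infty=r$. The choice of $r$ made for (ii) completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AHK} Arora, S., Hazan, E. and Kale, S. (2006). A fast random sampling algorithm for sparsifying matrices. \emph{APPROX--RANDOM 2006}, 272--279.

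\bibitem{AC} Audibert, J.-Y. and Catoni, O. (2009). Risk bounds in linear regression through PAC-Bayesian truncation. arXiv:0902.1733.

\bibitem{Birge} Birg\'e, L. (2004). Model selection for Gaussian regression with random design. \emph{Bernoulli} \textbf{10}, 1039--1051.

\bibitem{Cat04} Catoni, O. (2004). \emph{Statistical Learning Theory and Stochastic Optimization}. Lecture Notes in Math. 1851, Springer.

\bibitem{Cat12} Catoni, O. (2012). Challenging the empirical mean and empirical variance: a deviation study. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} \textbf{48}, 1148--1185.

\bibitem{CMS} Cesa-Bianchi, N., Mansour, Y. and Stoltz, G. (2007). Improved second-order bounds for prediction with expert advice. \emph{Mach. Learn.} \textbf{66}, 321--352.

\bibitem{DRXZ} Dai, D., Rigollet, P., Xia, L. and Zhang, T. (2013). Aggregation of affine estimators. arXiv:1311.2799.

\bibitem{FW} Forster, J. and Warmuth, M. K. (2002). Relative expected instantaneous loss bounds. \emph{J. Comput. System Sci.} \textbf{64}, 76--102.

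\bibitem{HZC} van der Hoeven, D., Zhivotovskiy, N. and Cesa-Bianchi, N. (2023). High-probability risk bounds via sequential predictors. arXiv:2308.07588.

\bibitem{HRW} H{\o}gsgaard, M. M., Rebeschini, P. and Wegel, T. (2026). Aggregation with exponential weights is optimal in expectation. arXiv:2607.02247.

\bibitem{Kuhn} K\"uhn, T. (2001). A lower estimate for entropy numbers. \emph{J. Approx. Theory} \textbf{110}, 120--124.

\bibitem{LR} Lecu\'e, G. and Rigollet, P. (2014). Optimal learning with $Q$-aggregation. \emph{Ann. Statist.} \textbf{42}, 211--224.

\bibitem{MEH} Moulin, A., Esposito, E. and van der Hoeven, D. (2025). When lower-order terms dominate: adaptive expert algorithms for heavy-tailed losses. arXiv:2506.01722.

\bibitem{MVZ} Mourtada, J., Va\v{s}kevi\v{c}ius, T. and Zhivotovskiy, N. (2021). Distribution-free robust linear regression. arXiv:2102.12919.

\bibitem{MJ} Mukherjee, G. and Johnstone, I. M. (2012). Exact minimax estimation of the predictive density in sparse Gaussian models. arXiv:1211.2071.

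\bibitem{Nem} Nemirovski, A. (2000). Topics in non-parametric statistics. Lecture Notes in Math. 1738, Springer, 85--277.

\bibitem{Pisier} Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle 1980--1981}, \'Ecole Polytechnique.

\bibitem{RWY} Raskutti, G., Wainwright, M. J. and Yu, B. (2011). Minimax rates of estimation for high-dimensional linear regression over $\ell_q$-balls. \emph{IEEE Trans. Inform. Theory} \textbf{57}, 6976--6994.

\bibitem{RT} Rigollet, P. and Tsybakov, A. B. (2011). Exponential screening and optimal rates of sparse estimation. \emph{Ann. Statist.} \textbf{39}, 731--771.

\bibitem{Shamir} Shamir, O. (2015). The sample complexity of learning linear predictors with the squared loss. \emph{J. Mach. Learn. Res.} \textbf{16}, 3475--3486.

\bibitem{Tsy} Tsybakov, A. B. (2003). Optimal rates of aggregation. \emph{COLT 2003}, 303--313.

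\bibitem{WPGY} Wang, Z., Paterlini, S., Gao, F. and Yang, Y. (2011). Adaptive minimax estimation over sparse $\ell_q$-hulls. arXiv:1108.1961. Journal version: Adaptive minimax regression estimation over sparse $\ell_q$-hulls, \emph{J. Mach. Learn. Res.} \textbf{15} (2014), 1675--1711.

\bibitem{Win} Wintenberger, O. (2017). Optimal learning with Bernstein online aggregation. \emph{Mach. Learn.} \textbf{106}, 119--141.

\bibitem{Yang01} Yang, Y. (2001). Adaptive regression by mixing. \emph{J. Amer. Statist. Assoc.} \textbf{96}, 574--588.

\bibitem{Yang04} Yang, Y. (2004). Aggregating regression procedures to improve performance. \emph{Bernoulli} \textbf{10}, 25--47.

\bibitem{YB} Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} \textbf{27}, 1564--1599.

\end{thebibliography}
\end{document}
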